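\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\Pr}}
\begin{document}
\title{Random global coupling synchronizes large networks of chaotic maps
at the mean-coupling threshold, with a triple-logarithmic size correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The stability of synchronization is determined for $N$ chaotic maps, each
coupled to the mean field with strength $\epsilon$ and probability $p$ at every
time. It is proved that the largest transverse Lyapunov exponent equals
$\lambda+\ln(1-p\epsilon)+v[\ln\ln\ln N+O(1)]/\ln N$, where $\lambda$ is the
exponent of the local map and $v>0$ is explicit. Hence the synchronized state of
a large network is linearly stable exactly when $p\epsilon>1-e^{-\lambda}$. The
exponent $\lambda+p\ln(1-\epsilon)$, proposed earlier by analogy with a driven
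map, is too small for every $N$. The same size law is proved for the random
multiplier model of globally coupled maps with bounded multipliers of zero mean,
where a pure $1/\ln N$ correction had been predicted.
\end{abstract}

\maketitle

How much shared information chaotic units need in order to synchronize is a
basic question about dynamical networks. Alvarez-Llamoza, Tucci, Cosenza and
Pineda \cite{source} addressed it with the system
\begin{equation}
x_{t+1}^i=(1-\epsilon\xi_t^i)f(x_t^i)+\epsilon\xi_t^i h_t ,
\label{model}
\end{equation}
where $i=1,\ldots,N$ labels the maps, the $\xi_t^i$ are independent and equal to
$1$ with probability $p$ and to $0$ otherwise, and
\begin{equation}
h_t=\frac1N\sum_{j=1}^N f(x_t^j)
\end{equation}
is the mean field. Throughout, $N\ge2$ and $0<p,\epsilon<1$.

The local map of Ref.~\cite{source} is $f(x)=b+\ln|x|$ \cite{kawabe}. Our
results apply to this map and to any other. We only require an orbit
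$x_{t+1}=f(x_t)$ with a finite Lyapunov exponent
$\lambda=\lim_{t\to\infty}t^{-1}\sum_{s<t}\ln|f'(x_s)|$.

Such an orbit gives a synchronized solution $x_t^i=x_t$ of Eq.~(\ref{model}).
In Ref.~\cite{source} the region of the plane $(p,\epsilon)$ where the network
synchronizes was found numerically, from the vanishing of the standard deviation
$\sigma_t$ of the values $f(x_t^i)$. Later the linear stability condition
\begin{equation}
\lambda+p\ln(1-\epsilon)<0
\label{old}
\end{equation}
was derived for an intermittently driven map and for networks whose elements are
all connected at the same random times \cite{gen,equiv,paredes}. In
Ref.~\cite{equiv} it was extended by analogy to independently connected
elements, as in Eq.~(\ref{model}). Exact results are also known for a pair of
stochastically coupled maps \cite{pair}.

To find the stability condition for Eq.~(\ref{model}), put
$a_t^i=1-\epsilon\xi_t^i$ and $\mathsf A_t=\mathrm{diag}(a_t^i)$. Let
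$\mathsf P$ be the orthogonal projection onto $V=\{y:\sum_iy^i=0\}$. Since
$x_{t+1}^i=h_t+a_t^i[f(x_t^i)-h_t]$, the state vector obeys
\begin{equation}
\mathsf P\mathbf x_{t+1}=\mathsf P\mathsf A_t\mathsf P f(\mathbf x_t),
\label{exact}
\end{equation}
with $f$ acting on each component. The transverse part of an infinitesimal
perturbation is therefore multiplied at each step by
$f'(x_t)\mathsf P\mathsf A_t$. The largest transverse exponent is
$\Lambda_N=\lambda+\gamma_N$, where $\gamma_N$ is the largest Lyapunov exponent
\cite{FK} of the matrices $\mathsf P\mathsf A_t$ on $V$. As in
Refs.~\cite{gen,equiv,paredes}, the synchronized state is called stable when
$\Lambda_N<0$. Our main result is that, as $N\to\infty$,
\begin{equation}
\Lambda_N=\lambda+\ln(1-p\epsilon)+v\,\frac{\ln\ln\ln N+O(1)}{\ln N},
\label{main}
\end{equation}
where
\begin{equation}
v=\frac{p(1-\epsilon)}{1-p\epsilon}\ln(1-\epsilon)-\ln(1-p\epsilon)>0 .
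\label{v}
\end{equation}
The term $O(1)$ is uniform for $(p,\epsilon)$ in compact subsets of $(0,1)^2$.

The exponent in Eq.~(\ref{old}) differs from $\Lambda_N$ at every size. By
Cramer's rule in an orthonormal basis containing $(1,\ldots,1)/\sqrt N$, the
determinant of $\mathsf P\mathsf A_t$ on $V$ is
$(\prod_ia_t^i)\,N^{-1}\sum_i1/a_t^i$. By the inequality of arithmetic and
geometric means, this exceeds $(\prod_ia_t^i)^{1-1/N}$, except that the two agree
when all $a_t^i$ coincide. The $N-1$ exponents add up to the mean logarithm of
the determinant, so $\gamma_N>\E\ln a$. In the other direction,
$\E\|\mathsf P\mathsf A_ty\|^2\le\|y\|^2\,\E a^2$ for the Euclidean norm. Thus,
for all $N\ge2$,
\begin{equation}
p\ln(1-\epsilon)<\gamma_N\le\tfrac12\ln[1-p\epsilon(2-\epsilon)] .
\label{allN}
\end{equation}

We shall obtain Eq.~(\ref{main}) from a theorem on the more general recursion
\begin{equation}
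y_{t+1}^i=a_t^iy_t^i+m_t,\qquad m_t=\frac1N\sum_{j=1}^N\beta_t^jy_t^j ,
\label{rec}
\end{equation}
where the pairs $(a_t^i,\beta_t^i)$ are independent copies of a bounded real pair
$(a,\beta)$. We assume that $|a|$ is nonconstant and bounded away from zero, and
that $\beta$ is nonconstant with $\E\beta=0$. We also assume that for each $N$
there is a nonzero invariant subspace $V_N$ on which
$\|y_{t+1}\|\ge\kappa\|y_t\|$, with $\kappa>0$ independent of $N$. Put
\begin{equation}
M=\E|a|,\qquad v=\E\Big[\frac{|a|}{M}\ln\frac{|a|}{M}\Big],
\end{equation}
so that $v>0$ by Jensen's inequality.

\emph{Theorem. There are constants $C$ and $N_0$ such that, for $N\ge N_0$ and
every nonzero $y_0\in V_N$, with probability one every limit point $\gamma$ of
$t^{-1}\ln\|y_t\|$ satisfies}
\begin{equation}
\Big|\gamma-\ln M-v\,\frac{\ln\ln\ln N}{\ln N}\Big|\le\frac{C}{\ln N}.
\label{thm}
\end{equation}

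On $V$, the map $\mathsf P\mathsf A_t$ has the form (\ref{rec}) with
$a=1-\epsilon\xi$ and $\beta=\epsilon(\xi-p)$. One can take $\kappa=1-\epsilon$,
because $y\cdot\mathsf P\mathsf A_ty\ge(1-\epsilon)\|y\|^2$ for $y\in V$. The
theorem, applied to a basis of $V$, gives Eqs.~(\ref{main}) and (\ref{v}).

The closest earlier work on Eq.~(\ref{rec}) concerns the choice
$a=(1-\epsilon)\mu$, $\beta=\epsilon\mu$, $V_N=\mathbb R^N$. Up to a fixed change
of variables, this is the random multiplier model of Takeuchi \emph{et al.}
\cite{takeuchi} for the tangent dynamics of turbulent globally coupled maps.
They recognized that a few large components, acting through the mean field, keep
the largest exponent above that of a single driven unit. From a diffusion
approximation they predicted the value
$\E\ln|a|+\frac12\mathrm{Var}\ln|a|+c/\ln N+O(1/\ln^2N)$, whose limit equals
$\ln M$ when $\ln|a|$ is Gaussian. Velasco, L\'opez and Paz\'o \cite{velasco}
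found other convergence laws, including power laws, in an analysis restricted to
positive multipliers. Our theorem covers multipliers of zero mean for which
$|\mu|$ is nonconstant and bounded away from $0$ and $\infty$, such as
independently sampled slopes of a skewed tent map. For these it shows that no
finite $c$ exists.

The following picture guides the proof. Take $M=1$. A value of $m_t$ perturbs all
$N$ components. After about $\ln N/v$ steps a few of them have grown by a factor
comparable to $N$ and act back on the mean field, the $j$th largest with a weight
of order $1/j$. They do so at times spread over about $\sqrt{\ln N}$ steps, so
about that many act separately. The harmonic sum then gives a gain of order
$\ln\ln N$ per cycle. A sum of the same kind determines the front velocity in the
exponential model of selection of Brunet, Derrida, Mueller and Munier
\cite{BDMM}. In our case the contributions have both signs, and their
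cancellations must be controlled.

For the proof we divide $a$, $\beta$ and $\kappa$ by $M$, so that $\E|a|=1$. Fix
$B\ge2$ with $1/B\le|a|\le B$, $|\beta|\le B$ and $\kappa\ge1/B$. Write
$\ell=\ln N$. From now on $N$ is large, and $c$, $C$ denote positive constants,
independent of $N$ and $y_0$, that may change from line to line. With
$\Pi^i_{s,t}=a_s^i\cdots a_{t-1}^i$ and $\Pi^i_{t,t}=1$, Eq.~(\ref{rec}) gives,
for $r\le t$,
\begin{equation}
y_t^i=\Pi^i_{r,t}\,y_r^i+\sum_{s=r}^{t-1}m_s\Pi^i_{s+1,t}.
\label{sol}
\end{equation}

Let $a_1,a_2,\ldots$ be independent copies of $a$, and set
$\Pi_n=a_1\cdots a_n$ and $S_n=\ln|\Pi_n|$. The rule $\tE X=\E[|\Pi_n|X]$, for
functions $X$ of $a_1,\ldots,a_n$, defines a probability $\tP$. Under it $S_n$ is
a random walk with bounded nonconstant steps of mean $v$. Uniformly in $u$,
\begin{gather}
\tP(|S_n-u|\le1)\le C/\sqrt n\qquad(n\ge1),
\label{local}\\
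\sum_{n\ge0}\tP(|S_n-u|\le1)\le C .
\label{green}
\end{gather}
The first bound follows from the Berry--Esseen theorem. For the second, restart
the walk at its first visit to $[u-1,u+1]$. The sum is then at most
$\sum_n\tP(|S_n|\le2)$, which is finite by Hoeffding's inequality.

We also use an inequality proved by Lata{\l}a \cite{latala} for nonnegative
factors, and by Damek, Lata{\l}a, Nayar and Tkocz (Theorems 1 and 2 of
Ref.~\cite{DLNT}) for factors of either sign. If $|a|$ is nonconstant and
$\E|a|=1$, there is $c_0\in(0,1]$ such that
\begin{equation}
\E\Big|\sum_{k=0}^nu_k\Pi_k\Big|\ge c_0\sum_{k=0}^n|u_k|
\label{L1}
\end{equation}
for all $n$ and all real $u_0,\ldots,u_n$. For $|a|\le B$, the constant depends
only on $B$ and on positive lower bounds for $1-\E|a|^{1/2}$ and $\E(|a|-1)_+$.

We first prove the upper bound in Eq.~(\ref{thm}). The method is to take
fractional moments in a renewal equation, as is done for disordered pinning
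models \cite{DGLT}. Set
\begin{equation}
\theta=1-\frac1{\ln\ell},\qquad g=\frac{v(\ln\ln\ell+A)}{\ell},
\end{equation}
with a constant $A>0$ to be chosen. Inserting Eq.~(\ref{sol}) in the definition
of $m_t$ yields
\begin{equation}
\begin{split}
m_t&=m_t^0+\sum_{s<t}K_{s,t}\,m_s,\\
K_{s,t}&=\frac1N\sum_j\beta_t^j\Pi^j_{s+1,t},
\end{split}
\end{equation}
where $m_t^0=N^{-1}\sum_j\beta_t^j\Pi^j_{0,t}y_0^j$ satisfies
$\E|m_t^0|\le B\|y_0\|$. The kernel $K_{s,t}$ involves only times later than $s$,
so it is independent of $m_s$. Let $U_n=N^{-1}[\sum_j(\Pi^j_{0,n})^2]^{1/2}$.
Since the $\beta_t^j$ are independent and centered, Jensen's inequality,
conditional on the products, gives
$\E|K_{s,t}|^\theta\le B\,\E U_{t-s-1}^\theta$. By subadditivity of
$|\cdot|^\theta$,
\begin{equation}
\E|m_t|^\theta\le\E|m_t^0|^\theta
+B\sum_{s<t}\E U_{t-s-1}^\theta\,\E|m_s|^\theta .
\label{renewal}
\end{equation}
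We claim that, for a suitable $A$,
\begin{equation}
\rho\equiv B\sum_{n\ge0}e^{-\theta gn}\,\E U_n^\theta\le\tfrac12 .
\label{rho}
\end{equation}

Consider first $n<n_0=(\ell-\ell^{3/4})/v$, and take $q=1+\ell^{-1/2}$. Then
$U_n^q\le N^{-q}\sum_j|\Pi^j_{0,n}|^q$, because $q\le2$, and
$\ln\E|a|^q\le v\ell^{-1/2}+C/\ell$. Hence
\begin{equation}
\E U_n^q\le N^{1-q}(\E|a|^q)^n\le C\exp(-\ell^{1/4}).
\end{equation}
As $\E U_n^\theta\le(\E U_n^q)^{\theta/q}$, these $O(\ell)$ terms contribute
$o(1)$ to $\rho$.

For the other terms we use, for $x>0$,
\begin{align}
\Pr(U_n>x)&\le\E\min\{1,U_n^2/x^2\}\nonumber\\
&\le N\,\E\min\{1,\Pi_n^2/(Nx)^2\}\nonumber\\
&=x^{-1}\,\tE\,e^{-|S_n-\ln(Nx)|}.
\end{align}
By Eq.~(\ref{green}), $\sum_n\Pr(U_n>x)\le C/x$. For any block $\mathcal J$ of
$\lceil\ell\rceil$ nonnegative integers, it follows that
\begin{align}
\sum_{n\in\mathcal J}\E U_n^\theta
&\le\theta\int_0^\infty x^{\theta-1}\min\{\lceil\ell\rceil,C/x\}\,dx\nonumber\\
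&=\frac{C^\theta\lceil\ell\rceil^{1-\theta}}{1-\theta}=O(\ln\ell).
\end{align}
Divide the range $n\ge n_0$ into consecutive blocks. We have
$e^{-\theta g\ell}\le1/2$ and $\theta gn_0=\ln\ln\ell+A-o(1)$. Therefore
$\rho\le Ce^{-A}+o(1)$, with $C$ independent of $A$, and Eq.~(\ref{rho}) holds
when $A$ is large enough.

Now multiply Eq.~(\ref{renewal}) by $e^{-\theta gt}$ and sum up to a finite time.
By Eq.~(\ref{rho}) the last term contributes at most half of the left-hand side.
Hence $\sum_te^{-\theta gt}\E|m_t|^\theta<\infty$. In Eq.~(\ref{sol}), $m_s$ is
independent of $\Pi^i_{s+1,t}$, and $\E|\Pi_n|^\theta\le1$. So
$e^{-\theta gt}\E\|y_t\|^\theta$ is bounded in $t$. Markov's inequality and the
Borel--Cantelli lemma give $\limsup_tt^{-1}\ln\|y_t\|\le g$ with probability one,
which is the upper bound.

For the lower bound we follow the mean field over windows of length
$w=\lceil\sqrt\ell\,\rceil$, through the quantity
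\begin{equation}
Z_t=\sum_{s=t}^{t+w-1}|m_s| .
\end{equation}
We shall show that there are a factor $R=c\ln\ell$ and an integer
$T=\ell/v+O(w)$ such that, for every $y_0\in\mathbb R^N$ and every $x>0$,
\begin{equation}
\Pr\Big(Z_0\ge x,\ \max_{0\le t\le T}Z_t<Rx\Big)\le\exp(-\ell^{1/5}).
\label{cycle}
\end{equation}
By linearity we may take $x=1$. Let $J$ be the set of integers $n$ with
$|n-\ell/v|\le C_1w$, where the integer $C_1$ is fixed below, and let
$T=2w+\max J$. If $|m_s|>\ell$ for some $s\le T$, then $Z_s>R$. It is therefore
enough to work on the event
\begin{equation}
\mathcal B=\{Z_0\ge1,\ |m_s|\le\ell\ \text{for }0\le s\le T\}.
\end{equation}
We never condition on $\mathcal B$. Instead we discard some events of small
probability, in three steps, and show that $\max_{t\le T}Z_t\ge c\ln\ell$ on what
remains of $\mathcal B$.

The first step shows that the perturbations produced in the first window cannot
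cancel. Put $H=\ell^3$, $D=B^{9w}$ and $\phi(y)=\min\{(|y|-H)_+,D\}$. Let
$\mathcal U$ be the set of vectors $u=(u_0,\ldots,u_{2w-1})\in[-\ell,\ell]^{2w}$
with $\sum_{s<w}|u_s|\ge1$. For a fixed $u\in\mathcal U$, the variables
\begin{equation}
Y^i(u)=\Pi^i_{0,2w}\,y_0^i+\sum_{s=0}^{2w-1}u_s\Pi^i_{s+1,2w}
\label{Y}
\end{equation}
are independent. We claim that $\E\phi(Y^i(u))\ge c_0/3$ for each $i$.

The sum in Eq.~(\ref{Y}) is at most $2w\ell B^{2w}\le B^{3w}$ in modulus. If
$|y_0^i|>B^{6w}$, then $|Y^i|\ge B^{4w}-B^{3w}$, so $\phi(Y^i)\ge1$ and the claim
holds. Otherwise $|Y^i|\le D$ and $\phi(Y^i)=(|Y^i|-H)_+$. In this case write
$Y^i=\Pi^i_{w+1,2w}F+G$, with
\begin{equation}
F=\Pi^i_{0,w+1}\,y_0^i+\sum_{s=0}^{w-1}u_s\Pi^i_{s+1,w+1}.
\end{equation}
Here $F$ depends on the times up to $w$, while $G$ and $\Pi^i_{w+1,2w}$ depend on
later times. Equation~(\ref{L1}), with the factors read backward from $a_w^i$,
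gives $\E|F-\E F|\ge c_0$. If $F'$ is an independent copy of $F$, then
$\E|F-F'|\ge c_0$ by Jensen's inequality. The variable $Y'=\Pi^i_{w+1,2w}F'+G$
has the law of $Y^i$, and $G$ drops out of $Y^i-Y'$. Using Jensen's inequality
again,
\begin{align}
2\E\phi(Y^i)&\ge\E(|Y^i-Y'|-2H)_+\nonumber\\
&\ge\E(c_0|\Pi_{w-1}|-2H)_+\nonumber\\
&=\tE(c_0-2He^{-S_{w-1}})_+ .
\end{align}
The last expression tends to $c_0$, since $v>0$ and $\ln H=o(w)$. This proves the
claim.

The actual mean field depends on the multipliers, so we need a bound that holds
for all $u$ at once. Since $D=N^{o(1)}$, Hoeffding's inequality shows that
$N^{-1}\sum_i\phi(Y^i(u))<c_0/4$ has probability at most $e^{-2\sqrt N}$ for each
$u\in\mathcal U$. The set $\mathcal U$ contains a net of mesh $1/N$ in the
maximum norm with at most $(3\ell N)^{2w}\le e^{\sqrt N}$ points. Moving $u$ by
$1/N$ changes each $\phi(Y^i)$ by at most $2wB^{2w}/N=o(1)$. Hence, outside an
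event of probability $e^{-\sqrt N}$, the average of the $\phi(Y^i(u))$ is at
least $c_0/5$ for all $u\in\mathcal U$. We discard that event.

On $\mathcal B$ the vector $u=(m_0,\ldots,m_{2w-1})$ lies in $\mathcal U$, and
$Y^i(u)=y^i_{2w}$. Put $z_i=\min\{|y^i_{2w}|,D\}$. There is then a set $I$ of
indices, determined by $y_{2w}$, such that
\begin{equation}
H\le z_i\le D\ \ (i\in I),\qquad \frac{c_0N}{5}\le\sum_{i\in I}z_i\le N .
\label{charge}
\end{equation}
The last inequality is arranged by removing indices, which is possible because
$D\le N/2$.

The second step shows that components in $I$ become large at many different
times. Condition on any history before time $2w$ for which Eq.~(\ref{charge})
holds. Fix an integer $k$ with $\ell^{1/4}\le2^k\le\ell^{1/2}$. We say that
$i\in I$ \emph{arrives at} $n\in J$ if $n$ is the first index with
\begin{equation}
z_i|\Pi^i_{2w,2w+n}|\ge2^{-k}N,
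\end{equation}
and if $|\Pi^i_{2w,2w+r}|\ge1/4$ for all $r\le n$. Different indices arrive
independently, and each arrives at most once.

In terms of the walk $S_n$, an arrival is a first passage over the level
$d_i=\ln(2^{-k}N/z_i)=\ell+O(w)$, made without going below $-\ln4$. By
Kolmogorov's maximal inequality, $|S_n-vn|\le Cw$ for all $n\le2\ell/v$ with
$\tP$-probability at least $3/4$. We fix $C_1$ so large that this forces the
passage time to lie in $J$. Under $\tP$, $e^{-S_n}$ is a positive martingale of
mean one, so the walk goes below $-\ln4$ with probability at most $1/4$. Thus the
$\tP$-probabilities $\pi_{i,n}$ of arrival at $n$ satisfy
$\sum_{n\in J}\pi_{i,n}\ge1/2$.

At an arrival, $d_i\le S_n\le d_i+\ln B$. This gives
$\pi_{i,n}\le C/\sqrt\ell$, by Eq.~(\ref{local}). It also shows that the true
probability of arrival at $n$ lies between $e^{-d_i}\pi_{i,n}/B$ and
$e^{-d_i}\pi_{i,n}$, where $e^{-d_i}=2^kz_i/N$. By Eq.~(\ref{charge}), the mean
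number $\nu_n$ of arrivals at $n$ obeys
\begin{equation}
\nu_n\le C,\qquad\sum_{n\in J}\nu_n\ge c\,2^k .
\end{equation}
Let $L_k$ be the number of $n\in J$ with at least one arrival. Then
$\E L_k\ge\sum_n(1-e^{-\nu_n})\ge c\,2^k$. When balls are placed in bins
independently, with arbitrary laws, the indicators of the occupied bins are
negatively associated and obey the Chernoff bounds \cite{DR}. Placing the indices
that do not arrive in an extra bin, we obtain
\begin{equation}
\Pr(L_k\le\tfrac12\E L_k)\le e^{-\E L_k/8}\le\exp(-c\,\ell^{1/4}).
\end{equation}
We discard these events for all the allowed values of $k$, whose number is of
order $\ln\ell$.

Suppose that $i$ arrives at $n$, and let $t=2w+n$. By Eq.~(\ref{sol}),
\begin{equation}
y_t^i=\Pi^i_{2w,t}\Big[y^i_{2w}+\sum_{s=2w}^{t-1}\frac{m_s}{\Pi^i_{2w,s+1}}\Big].
\end{equation}
On $\mathcal B$ the sum is at most $4n\ell\le H/2\le z_i/2$ in modulus, so
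$|y_t^i|\ge2^{-k}N/2$. The quantity
\begin{equation}
\eta_t=\min\{\|y_t\|_\infty/N,\ \ell^{-1/4}\}
\end{equation}
is then at least $2^{-k}/2$. A sum of distinct powers of two is at most twice its
largest term. Hence $4\eta_t$ is at least the sum of $2^{-k}$ over those $k$ for
which there is an arrival at $n$. Summing over the times $t\in J'=2w+J$,
\begin{equation}
\sum_{t\in J'}\eta_t\ge\frac14\sum_k2^{-k}L_k\ge c\ln\ell .
\label{spikes}
\end{equation}

The third step shows that these large components act back on the mean field.
Since $\beta$ is nonconstant, there is $c_1>0$ with
$\Pr(|\beta-u|\ge c_1)\ge c_1$ for all real $u$. Let $\chi_t$ be the indicator of
the event $|m_t|\ge c_1\|y_t\|_\infty/N$. Fixing all the $\beta_t^j$ except the
one that multiplies a largest component of $y_t$, we find
\begin{equation}
\Pr(\chi_t=1\mid\text{history before }t)\ge c_1 .
\label{chi}
\end{equation}
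The number $\zeta_t=\ell^{1/4}\eta_t\in[0,1]$ is determined by that history. The
conditional mean of $e^{-\zeta_t\chi_t}$ is thus at most
$1-c_1(1-e^{-\zeta_t})\le e^{-c_1\zeta_t/2}$, and so
$\E\exp\sum_{t\in J'}\zeta_t(c_1/2-\chi_t)\le1$. By Markov's inequality, outside
an event of probability $\exp(-\ell^{1/4})$,
\begin{equation}
\sum_{t\in J'}\eta_t\chi_t\ge\frac{c_1}{2}\sum_{t\in J'}\eta_t-1 .
\end{equation}
As $|m_t|\ge c_1\eta_t\chi_t$, Eq.~(\ref{spikes}) now gives
$\sum_{t\in J'}|m_t|\ge c\ln\ell$. The set $J'$ is covered by at most $2C_1+1$
windows that start inside it, and one of them has $Z_t\ge c\ln\ell$. We take this
last value as $R$. The discarded events have total probability below
$\exp(-\ell^{1/5})$, and Eq.~(\ref{cycle}) is proved.

It remains to repeat the cycle. Let $y_0\in V_N$ have norm one. For $t<w$ we have
$\|y_t\|_\infty\ge B^{-w}N^{-1/2}$. By Eq.~(\ref{chi}), $Z_0\ge N^{-2}$ except
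with probability at most $(1-c_1)^w$. Put $Q=\lceil\ell\rceil$. Apply
Eq.~(\ref{cycle}), conditionally on $y_t$, at every starting time $t\le QT$ and
every level $x=R^jN^{-2}$ with $0\le j<Q$. There are $O(\ell^3)$ such pairs. The
probability $\delta$ that any of the exceptional events occurs therefore decays
faster than every power of $\ell$.

If none of them occurs, induction on $j$ gives $Z_t\ge R^QN^{-2}$ for some
$t\le QT$. Since $|m_s|\le B\|y_s\|$, the quantity $\ln\|y_s\|$ then reaches the
level
\begin{equation}
\Delta=Q\ln R-3\ell>1
\end{equation}
by the time $T_*=QT+w$. Let $\tau$ be the first time at which it does so, or
$T_*$ if that is earlier. Then $1\le\tau\le T_*$,
$\big|\ln\|y_\tau\|\big|\le T_*\ln(2B)$, and
\begin{equation}
\E\ln\|y_\tau\|\ge(1-\delta)\Delta-\delta T_*\ln B\ge\Delta-1 .
\end{equation}

This holds for every unit vector of $V_N$. Restarting the construction from
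$y_\tau/\|y_\tau\|$, and so on, gives stopping times $\tau_1<\tau_2<\cdots$ with
gaps at most $T_*$. The increments of $\ln\|y_{\tau_j}\|$ are bounded and have
conditional mean at least $\Delta-1$. By the strong law for bounded martingale
differences, $\liminf_jj^{-1}\ln\|y_{\tau_j}\|\ge\Delta-1$. Between two such
times $\ln\|y_t\|$ changes by a bounded amount, and $\tau_j\le jT_*$. Hence, with
probability one,
\begin{equation}
\liminf_{t\to\infty}\frac{\ln\|y_t\|}{t}\ge\frac{\Delta-1}{T_*}
=\frac{\ln\ln\ell+O(1)}{\ell/v+O(\sqrt\ell)} .
\end{equation}
This is the lower bound in Eq.~(\ref{thm}), and the theorem is proved. The
constants depend only on $B$ and on positive lower bounds for $v$, $c_0$, $c_1$
and the variance of $S_1$ under $\tP$. For Eq.~(\ref{model}) all these can be
chosen uniformly on compact sets of parameters, which gives the uniformity stated
after Eq.~(\ref{v}).

We now return to the plane $(p,\epsilon)$, with $\lambda>0$. By
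Eq.~(\ref{main}), the synchronized state is stable for all large $N$ when
\begin{equation}
p\epsilon>1-e^{-\lambda}.
\label{threshold}
\end{equation}
In every other case, including equality, $\Lambda_N>0$ for all large $N$. The
boundary is a hyperbola, and it coincides with the threshold of a deterministic
globally coupled network \cite{kaneko} with the mean coupling $p\epsilon$. The
difference from Eq.~(\ref{old}) is qualitative. That condition allows
synchronization at arbitrarily small $p$, provided $\epsilon$ is close to one. By
Eq.~(\ref{threshold}), no fixed $\epsilon<1$ stabilizes a large network unless
the connected fraction $p$ exceeds $1-e^{-\lambda}$.

The shift of the boundary with the size also follows. Fix
$\epsilon>1-e^{-\lambda}$, let $p_\infty=(1-e^{-\lambda})/\epsilon$, and evaluate
$v$ at $p_\infty$. Expanding Eq.~(\ref{main}) about this point gives the critical
probability
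\begin{equation}
p_c(N)=p_\infty+\frac{v\,e^{-\lambda}}{\epsilon}\,\frac{\ln\ln\ln N}{\ln N},
\end{equation}
in the sense that, on compact subintervals of $(0,1)$, $\Lambda_N>0$ for
$p<p_c-C/\ln N$ and $\Lambda_N<0$ for $p>p_c+C/\ln N$.

Stability is not monotone in $N$. For two maps,
$\gamma_2=\E\ln[(a_t^1+a_t^2)/2]<\ln(1-p\epsilon)$ by Jensen's inequality. At
$p=p_\infty$ we thus have $\Lambda_2<0<\Lambda_{N_1}$ for some large $N_1$. By
the continuity of $\gamma_2$ and the uniformity in Eq.~(\ref{main}), both
inequalities persist for $p$ slightly above $p_\infty$. For such $p$ the
synchronized state is stable for two maps, unstable for $N_1$ maps, and stable
again for all sufficiently large networks.

For the maps $f(x)=rx\bmod1$ with $r>1$, the instability rules out
synchronization in the full nonlinear system. Let $r(1-p\epsilon)\ge1$, let $N$
be large, and suppose that $\sigma_t\to0$. By Eq.~(\ref{exact}),
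$\mathsf P\mathbf x_t\to0$ as well. The integers
$f(x_t^i)-f(x_t^j)-r(x_t^i-x_t^j)$ then vanish from some time $t_0$ on, after
which $\mathsf P\mathbf x_{t+1}=r\mathsf P\mathsf A_t\mathsf P\mathbf x_t$
exactly. For each fixed $t_0$, the theorem shows that this recursion diverges
with probability one unless $\mathsf P\mathbf x_{t_0}=0$. That exception concerns
a set of initial conditions of zero volume, since each step is piecewise affine
with an invertible linear part. Hence, from almost every initial condition, the
network synchronizes with probability zero, even where Eq.~(\ref{old}) holds.

At the threshold reported in Ref.~\cite{source}, $\epsilon=0.4$ and
$p\simeq0.75$, the numbers $p\ln(1-\epsilon)\simeq-0.38$ and
$\ln(1-p\epsilon)\simeq-0.36$ are close. They separate without bound as
$\epsilon\to1$. Note also that $\ln\ln\ln N\simeq0.9$ for $N=10^5$. At such sizes
the term $O(1)$ in Eq.~(\ref{main}), which we have not determined, cannot be
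neglected, and the explicit information is that of Eq.~(\ref{allN}).

To summarize, the boundary of linearly stable synchronization under random global
coupling tends to the hyperbola $p\epsilon=1-e^{-\lambda}$ for any chaotic local
map. It does so from the side of stronger coupling, at the rate
$\ln\ln\ln N/\ln N$ and with an explicit coefficient. The network is harder to
synchronize than a driven map, because the few elements that have been connected
unusually seldom perturb all the others through the mean field. The boundaries of
the periodic collective states of Ref.~\cite{source} lie outside this analysis.

\begin{thebibliography}{99}
\bibitem{source} O. Alvarez-Llamoza, K. Tucci, M. G. Cosenza, and M. Pineda,
Eur. Phys. J. Special Topics \textbf{143}, 245 (2007).
\bibitem{kawabe} T. Kawabe and Y. Kondo, Prog. Theor. Phys. \textbf{85}, 759
(1991).
\bibitem{gen} O. Alvarez-Llamoza and M. G. Cosenza, Phys. Rev. E \textbf{78},
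046216 (2008).
\bibitem{equiv} M. G. Cosenza, O. Alvarez-Llamoza, and G. Paredes,
\emph{Equivalent synchronization of chaos in driven and in autonomous systems},
arXiv:1005.2799 (2010).
\bibitem{paredes} G. Paredes, O. Alvarez-Llamoza, and M. G. Cosenza,
\emph{Global interactions, information flow, and chaos synchronization},
arXiv:1307.4804 (2013).
\bibitem{pair} O. Golovneva, R. Jeter, I. Belykh, and M. Porfiri, Physica D
\textbf{340}, 1 (2017).
\bibitem{FK} H. Furstenberg and H. Kesten, Ann. Math. Statist. \textbf{31}, 457
(1960).
\bibitem{takeuchi} K. A. Takeuchi, H. Chat\'e, F. Ginelli, A. Politi, and
A. Torcini, Phys. Rev. Lett. \textbf{107}, 124101 (2011).
\bibitem{velasco} D. Velasco, J. M. L\'opez, and D. Paz\'o, \emph{Nonuniversal
large-size asymptotics of the Lyapunov exponent in turbulent globally coupled
maps}, arXiv:2110.01949 (2021).
\bibitem{BDMM} \'E. Brunet, B. Derrida, A. H. Mueller, and S. Munier,
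Phys. Rev. E \textbf{76}, 041104 (2007).
\bibitem{latala} R. Lata{\l}a, Israel J. Math. \textbf{203}, 295 (2014).
\bibitem{DLNT} E. Damek, R. Lata{\l}a, P. Nayar, and T. Tkocz, Stochastic
Process. Appl. \textbf{125}, 1688 (2015); arXiv:1404.0344.
\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin, and F. L. Toninelli,
Commun. Math. Phys. \textbf{287}, 867 (2009).
\bibitem{DR} D. Dubhashi and D. Ranjan, Random Struct. Algorithms \textbf{13},
99 (1998).
\bibitem{kaneko} K. Kaneko, Physica D \textbf{41}, 137 (1990).
\end{thebibliography}

\end{document}
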